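\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{prob*}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Lat}{\mathcal{L}^n}
\newcommand{\grass}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\suk}{\mathrm{h}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lattice points, translations and transference]{Discrete Minkowski inequalities, simultaneous translations and transference for packing minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a discrete analogue of Minkowski's second theorem that contains both the packing minima bound of Henk, Schymura \& Xue and Malikiosis' theorem for ellipsoids. It settles the Betke--Henk--Wills conjecture, in every dimension and for every lattice, for all bodies of constant width. The general conjecture remains open, and we close one proposed route to it: Malikiosis' simultaneous translation problem has a negative answer for every pair of moduli outside the trivial case of divisibility.

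We also decide the transference conjecture for packing minima. It is true for ellipsoids, true up to a factor $O(\sqrt n)$ in general, and false in every dimension $n\ge3$ for every index $2\le j\le n-1$. Finally, we give a sharp lower bound on the number of lattice points in terms of the packing minima.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of compact convex sets in $\R^n$ with interior points, and $\Lat$ for the family of lattices of rank $n$ in $\R^n$. The Euclidean norm is $|\cdot|$, its unit ball is $B_n$, and $\cdot\,|L^\perp$ is the orthogonal projection along a subspace $L$. A subspace spanned by points of $\Lambda\in\Lat$ is a \emph{lattice plane}, and $\grass(\Lambda,k)$ collects those of dimension $k$. For $K\in\Kn$ we let $\suk(K,\cdot)$ be the support function and $K_c=K-K$ the difference body. Polar bodies and polar lattices carry a star. The \emph{successive minima} of an origin-symmetric star body $M$ are
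\[
\lambda_i(M,\Lambda)=\min\{\lambda>0:\dim\lin(\lambda M\cap\Lambda)\ge i\},\qquad 1\le i\le n.
\]

Minkowski's second theorem bounds the volume of $K$ by these numbers. Its expected discrete version was proposed by Betke, Henk \& Wills \cite{BHW} for symmetric bodies, and by Malikiosis \cite{Mal12} in general.

\begin{conj*}[\cite{BHW,Mal12}]
For all $K\in\Kn$ and $\Lambda\in\Lat$,
\begin{equation}\label{eq:bhw}
\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac1{\lambda_i(K_c,\Lambda)}+1\right\rfloor .
\end{equation}
\end{conj*}

The inequality was proved for $n\le3$ and for ellipsoids by Malikiosis \cite{Mal12,Mal13}, and up to an exponential factor in \cite{Henk,Mal12}. Freyer \& Lucas \cite{FL}, Tointon \cite{Toi} and Wang \& Xue \cite{WX} obtained bounds that are asymptotically sharp for large bodies. Xue \cite{Xue} recently proved the related discrete monotonicity property in rank two. As a step towards \eqref{eq:bhw}, Henk, Schymura \& Xue \cite{HSX} introduced the \emph{packing minima}
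\[
\rho_i(K,\Lambda)=\max\{\lambda_1(K_c|L^\perp,\Lambda|L^\perp):L\in\grass(\Lambda,n-i)\},
\]
see also \cite{HHX}. They proved
\begin{equation}\label{eq:sandwich}
\lambda_i(K_c^\star,\Lambda^\star)^{-1}\le\rho_i(K,\Lambda)\le\lambda_{n-i+1}(K_c,\Lambda)
\end{equation}
and
\begin{equation}\label{eq:hsx}
\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac1{\rho_i(K,\Lambda)}+1\right\rfloor .
\end{equation}

We do not prove \eqref{eq:bhw} for all convex bodies. Our first result is an inequality that lies between \eqref{eq:hsx} and \eqref{eq:bhw}. For a subspace $U$ and a vector $w$, put
\[
U^+(w)=\{z\in U:\ip zw\ge0\}.
\]

\begin{theo}\label{thm:half}
Let $\Lambda\in\Lat$, let $\{0\}=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_m=\R^n$ be lattice planes, and let $t_1\ge\dots\ge t_m$ be positive integers. Suppose that $A\subseteq\Lambda$ satisfies
\begin{equation}\label{eq:half}
(A-A)\cap\bigl(t_jw+U_{j-1}^+(w)\bigr)=\emptyset
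\end{equation}
for all $1\le j\le m$ and all $w\in(\Lambda\cap U_j)\setminus U_{j-1}$. Then
\[
\#A\le\prod_{j=1}^m t_j^{\,\dim U_j-\dim U_{j-1}} .
\]
\end{theo}

The induction behind \eqref{eq:hsx} in \cite[Sect.~4]{HSX} produces a flag and integers $t_j$ for which $K_c$ misses the whole affine planes $t_jw+U_{j-1}$. So Theorem~\ref{thm:half} contains \eqref{eq:hsx}. The conjecture \eqref{eq:bhw} says that it is enough for $K_c$ to miss the single points $t_jw$. We need half of each plane, and the inner product that selects this half may be chosen freely.

In Euclidean geometry that half comes at no cost. More generally, consider the star body
\[
K_c^{\clubsuit}=\{x\in\R^n:|x|^2\le\suk(K_c,x)\},
\]
called the \emph{flower} of $K_c$ in \cite{MMR}. It contains $K_c$, and it equals $K_c$ when $K_c$ is a Euclidean ball.

\begin{corollary}\label{cor:flower}
For all $K\in\Kn$ and $\Lambda\in\Lat$,
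\[
\#(K\cap\Lambda)\le\prod_{i=1}^n\left\lfloor\frac1{\lambda_i(K_c^\clubsuit,\Lambda)}+1\right\rfloor .
\]
In particular, \eqref{eq:bhw} holds whenever $K_c$ is an ellipsoid, and every set $A\subseteq\Lambda$ of Euclidean diameter at most $D$ satisfies
\[
\#A\le\prod_{i=1}^n\left\lfloor\frac{D}{\lambda_i(B_n,\Lambda)}+1\right\rfloor .
\]
\end{corollary}

This extends \cite{Mal13} from ellipsoids to all affine images of bodies of constant width. The basic idea, to move the slices of a body by lattice vectors until they are disjoint modulo a larger integer, is due to Malikiosis. He asked whether such a move is always possible, and showed that a positive answer would prove \eqref{eq:bhw}. Call two sets \emph{disjoint modulo $r$} if no difference of their points lies in $r\Lambda$.

\begin{prob*}[{\cite[Sect.~4.1]{Mal12}}]
Let $r\le t$ be positive integers, and let $K_1,\dots,K_m\in\Kn$ be pairwise disjoint modulo $r$. Are there $\tau_1,\dots,\tau_m\in\Lambda$ such that the bodies $K_i+\tau_i$ are pairwise disjoint modulo $t$?
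\end{prob*}

The answer is trivially yes if $r$ divides $t$, and it is yes for two bodies \cite{Mal12}. We show that no other pair of moduli works in general.

\begin{theo}\label{thm:stp}
Let $r\le t$ be positive integers.
\begin{enumerate}[label=\roman*)]
\item If $r$ does not divide $t$, the answer is negative for $t+1$ bodies in dimension $1+\binom{t+1}2$.
\item For $r=2$ and $t=3$, the answer is negative for four bodies in every dimension $n\ge3$. The bodies can be chosen so that $(K_i-K_i)\cap3\Lambda=\{0\}$, and so that after any lattice translations two of them contain lattice points that are congruent modulo $3\Lambda$.
\end{enumerate}
\end{theo}

Part ii) shows that the method fails even under the additional hypothesis available in the application to \eqref{eq:bhw}, and even if only lattice points are to be separated.

A similar contrast between Euclidean and general norms appears in the transference theory of packing minima. Put
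\[
\Pi_j(K,\Lambda)=\rho_j(K,\Lambda)\cdot\rho_{n-j+1}(K_c^\star,\Lambda^\star).
\]
It is conjectured in \cite[Conj.~2.2]{HSX} that $\Pi_j(K,\Lambda)\ge\frac12$ always holds. This would strengthen Mahler's classical transference inequality.

\begin{theo}\label{thm:trans}
Let $K\in\Kn$, $\Lambda\in\Lat$ and $1\le j\le n$.
\begin{enumerate}[label=\roman*)]
\item If $K_c$ is an ellipsoid, then $\Pi_j(K,\Lambda)\ge\frac12$.
\item In general, $\Pi_j(K,\Lambda)\ge\dfrac1{2\sqrt{\mathrm e\,\min\{j,n-j+1\}}}$.
\item In general, $\bigl(\max_{k\ge j}\rho_k(K,\Lambda)\bigr)\cdot\rho_{n-j+1}(K_c^\star,\Lambda^\star)\ge\frac12$.
\item For every $n\ge3$ there is an origin-symmetric polytope $P\in\Kn$ with
\[
\Pi_j(P,\Z^n)\le\frac{2n-3}{4n-4}<\frac12\qquad\text{for all }2\le j\le n-1 .
\]
\end{enumerate}
\end{theo}

For $j\in\{1,n\}$ one has $\Pi_j=\frac12$, because $\rho_1(K,\Lambda)=\lambda_1(K_c^\star,\Lambda^\star)^{-1}$ and $\rho_n(K,\Lambda)=\lambda_1(K_c,\Lambda)$. So the conjecture fails for all the remaining pairs $(n,j)$. We do not know whether $\Pi_j$ is bounded below by an absolute positive constant.

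Lastly, \cite{HSX} asks for a lower bound on the number of lattice points in terms of the packing minima, and gives one in the plane.

\begin{theo}\label{thm:lower}
Let $K\in\Kn$, $\Lambda\in\Lat$ and $\rho_i=\rho_i(K,\Lambda)$. Then
\[
\#(K\cap\Lambda)\ge\#\{x\in\Z_{>0}^n:\rho_1x_1+\dots+\rho_nx_n\le1\}.
\]
For every sequence $\rho_1\ge\dots\ge\rho_n>0$ there is a simplex with these packing minima that attains equality.
\end{theo}

Section~\ref{sec:half} contains the proofs of Theorem~\ref{thm:half} and Corollary~\ref{cor:flower}, and Section~\ref{sec:stp} the examples for Theorem~\ref{thm:stp}. Theorem~\ref{thm:trans} is proved in Section~\ref{sec:trans}. In Section~\ref{sec:last} we prove Theorem~\ref{thm:lower} and disprove a formula conjectured in \cite{HSX} for the regular simplex lattice.

\section{A discrete Minkowski-type inequality with half-planes}\label{sec:half}

We expand a lattice point along the flag in the mixed radix $t_m,\dots,t_1$. At each step the quotient is determined only up to a vector of the next smaller lattice plane. We use this freedom to keep the \emph{sum of all quotients so far} as short as possible.

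\begin{proof}[Proof of Theorem~\ref{thm:half}]
Write $\Lambda_j=\Lambda\cap U_j$ and $d_j=\dim U_j-\dim U_{j-1}$. The group $\Lambda_j/\Lambda_{j-1}$ is free of rank $d_j$. Hence we may fix a set $R_j\subseteq\Lambda_j$ of $t_j^{d_j}$ representatives for $\Lambda_j/(t_j\Lambda_j+\Lambda_{j-1})$. In every coset of $\Lambda_{j-1}$ in $\Lambda$ we also fix, once and for all, a point of minimal Euclidean length, and call it the \emph{base point} of that coset.

Let $x\in\Lambda$, and start with $x_m=x$ and $p_m=0$. For $j=m,\dots,1$, suppose that $x_j\in\Lambda_j$ and $p_j\in\Lambda$ are given. Let $r_j\in R_j$ be the representative of $x_j$. The vectors $z\in\Lambda_j$ with $x_j-r_j-t_jz\in\Lambda_{j-1}$ form a single coset of $\Lambda_{j-1}$. So there is exactly one such vector $z_j$ for which $p_j+z_j$ is the base point of its coset modulo $\Lambda_{j-1}$. Put
\[
p_{j-1}=p_j+z_j,\qquad x_{j-1}=x_j-r_j-t_jz_j\in\Lambda_{j-1}.
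\]
Since $x_0=0$, we obtain
\begin{equation}\label{eq:expansion}
x=\sum_{j=1}^m(r_j+t_jz_j),\qquad p_j=z_{j+1}+\dots+z_m .
\end{equation}
For $j<m$ and $y\in\Lambda_j$ we have $|p_j|\le|p_j\pm y|$, that is,
\begin{equation}\label{eq:voronoi}
|\ip{p_j}{y}|\le\tfrac12|y|^2 .
\end{equation}

It suffices to show that $x\mapsto(r_1,\dots,r_m)$ is injective on $A$. Suppose that two distinct points $x,x'\in A$ have the same image, and mark the data of $x'$ by primes. By \eqref{eq:expansion}, there is a largest index $k$ with $z_k\ne z_k'$, and then $p_k=p_k'$. If $z_k-z_k'$ belonged to $\Lambda_{k-1}$, then $p_{k-1}$ and $p'_{k-1}$ would be base points of the same coset, which forces $z_k=z_k'$. Therefore $z_k-z_k'\notin U_{k-1}$.

Define
\[
y_j=\sum_{i=1}^j(z_i-z_i')\in\Lambda_j\quad(1\le j\le k),\qquad w=y_k\in\Lambda_k\setminus U_{k-1}.
\]
For $j<k$ we have $w=y_j+p_j-p_j'$, so \eqref{eq:voronoi} gives
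\[
\ip{y_j}{w}=|y_j|^2+\ip{y_j}{p_j}-\ip{y_j}{p_j'}\ge0 .
\]
Thus $y_j\in U_{k-1}^+(w)$. Summation by parts in \eqref{eq:expansion} yields
\[
x-x'=\sum_{j=1}^kt_j(z_j-z_j')=t_kw+\sum_{j=1}^{k-1}(t_j-t_{j+1})\,y_j .
\]
The coefficients $t_j-t_{j+1}$ are non-negative and $U_{k-1}^+(w)$ is a convex cone. Hence $x-x'\in t_kw+U_{k-1}^+(w)$, contradicting \eqref{eq:half}.
\end{proof}

The bound is attained by $A=\prod_{j=1}^n\{1,\dots,t_j\}\subseteq\Z^n$ and the coordinate flag.

\begin{proof}[Proof of Corollary~\ref{cor:flower}]
The gauge of $K_c^\clubsuit$ at $w\ne0$ is $\nu(w)=|w|^2/\suk(K_c,w)$. Let $U_0=\{0\}$. For $j=1,\dots,n$, choose $v_j\in\Lambda\setminus U_{j-1}$ with $\nu(v_j)$ minimal and put $U_j=U_{j-1}+\R v_j$. Then $\nu(v_j)=\lambda_j(K_c^\clubsuit,\Lambda)$. The integers $t_j=\lfloor1/\nu(v_j)+1\rfloor$ are non-increasing, and $t_j\nu(v_j)>1$.

For $w\in\Lambda\setminus U_{j-1}$ and $z\in U_{j-1}^+(w)$, we get
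\[
\ip{t_jw+z}{w}\ge t_j|w|^2\ge t_j\,\nu(v_j)\,\suk(K_c,w)>\suk(K_c,w).
\]
So $t_jw+z\notin K_c$, and Theorem~\ref{thm:half} applies to $A=K\cap\Lambda$.

Both sides of \eqref{eq:bhw} are invariant under simultaneous linear transformations of $K$ and $\Lambda$. If $K_c$ is an ellipsoid, we may therefore assume $K_c=B_n$, and then $K_c^\clubsuit=K_c$. For a set $A$ of diameter at most $D$, the same argument applies with $DB_n\supseteq A-A$ in place of $K_c$.
\end{proof}

\section{Simultaneous translations}\label{sec:stp}

Our examples are pieces of rational affine subspaces that are in general position modulo $r$, but in special position modulo $t$. We take $\Lambda=\Z^n$, and it is enough to construct compact convex sets $K_i$. Indeed, replacing $K_i$ by $K_i+\varepsilon B_n$ for small $\varepsilon>0$ preserves disjointness modulo $r$, as well as the condition $(K_i-K_i)\cap3\Z^n=\{0\}$. It cannot remove an intersection modulo $t$.

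\begin{proof}[Proof of Theorem~\ref{thm:stp}]
i): We index the coordinates of $\R^n$ by $0$ and by the two-element subsets $ij$ of $\{1,\dots,t+1\}$. The integral linear forms
\[
\varphi_{ij}(x)=x_0+t\,x_{ij}
\]
are linearly independent. Let $V_i=\bigcap_{j\ne i}\ker\varphi_{ij}$. For $i\ne j$, the forms vanishing on both $V_i$ and $V_j$ are exactly the multiples of $\varphi_{ij}$. Hence
\begin{equation}\label{eq:sum}
V_i+V_j=\ker\varphi_{ij}.
\end{equation}
As $V_i$ is a lattice plane, there is a parallelepiped $C_i\subseteq V_i$ with $V_i\subseteq C_i+t\Z^n$. Put
\[
a_i=\sum_{j>i}e_{ij},\qquad K_i=a_i+C_i .
\]
For $i<j$, the form $\varphi_{ij}$ is constant on $K_i-K_j$, with value $t$. On $r\Z^n$ it takes only multiples of $r$. Since $r\nmid t$, the sets $K_i$ are pairwise disjoint modulo $r$.

Now let $\tau_1,\dots,\tau_{t+1}\in\Z^n$. Two of these vectors, say $\tau_i$ and $\tau_j$, have $0$th coordinates that are congruent modulo $t$. For $b=a_i+\tau_i-a_j-\tau_j$ we then have $\varphi_{ij}(b)=tk$ with $k\in\Z$. By \eqref{eq:sum},
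\[
b-tk\,e_0\in\ker\varphi_{ij}=V_j-V_i\subseteq C_j-C_i+t\Z^n .
\]
Thus $(K_i+\tau_i)-(K_j+\tau_j)=b+C_i-C_j$ meets $t\Z^n$.

ii): Let first $n=3$. We take $K_i=\conv\{a_i,a_i+2u_i\}$ with the following data.
\[
\begin{array}{c|c|c|c}
i&a_i&u_i&\{a_i,a_i+u_i\}\bmod 2\\\hline
1&(0,0,1)&(1,2,0)&\{001,101\}\\
2&(1,0,0)&(0,1,2)&\{100,110\}\\
3&(0,1,0)&(2,0,1)&\{010,011\}\\
4&(0,0,0)&(1,1,1)&\{000,111\}
\end{array}
\]
Each $u_i$ is primitive, so $(K_i-K_i)\cap3\Z^3=\{0\}$.

The last column lists four disjoint lines of $\mathbb F_2^3$ with distinct directions. Consequently $\det(u_i,u_j,a_i-a_j)$ is odd for $i\ne j$. The form $\det(u_i,u_j,\cdot)$ takes this odd value on all of $K_i-K_j$, and it takes even values on $2\Z^3$. So the segments are pairwise disjoint modulo $2$.

Modulo $3$, the vectors $u_i$ are pairwise linearly independent, and all of them lie in the plane $x_1+x_2+x_3=0$. For any $\tau_i\in\Z^3$, the three lattice points of $K_i+\tau_i$ therefore reduce to a full line in one of the three planes $x_1+x_2+x_3=c$ of $\mathbb F_3^3$. Two of the four lines lie in the same plane. They are not parallel, so they meet.

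For $n>3$ we use $K_i\times[0,2]^{n-3}$. All the stated properties persist, because every lattice translate of $[0,2]^{n-3}$ contains a full system of residues modulo $3$.
\end{proof}

These examples do not contradict \eqref{eq:bhw}. The four segments in $\R^3$ have only $12$ lattice points, while there are $27$ residue classes modulo $3$.

\section{Transference between primal and polar packing minima}\label{sec:trans}

We first express both factors of $\Pi_j$ by a single function on pairs of lattice planes. Let $\|\cdot\|$ be the norm with unit ball $K_c$. For lattice planes $H\subset I$ with $\dim I=\dim H+1$, put
\[
g(H,I)=\min\{\|w+z\|:w\in(\Lambda\cap I)\setminus H,\ z\in H\}.
\]
For $0\le s\le n-1$, define
\[
\alpha_s=\max_{H\in\grass(\Lambda,s)}\ \min_{I\supset H}\ g(H,I),\qquad
\beta_s=\min_{I\in\grass(\Lambda,s+1)}\ \max_{H\subset I}\ g(H,I).
\]
The next lemma and \cite[Lem.~2.1]{HSX} show that these extrema are attained.

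\begin{lemma}\label{lem:minimax}
Let $s=n-j$. Then $\rho_j(K,\Lambda)=\alpha_s$ and $\rho_{n-j+1}(K_c^\star,\Lambda^\star)=1/(2\beta_s)$. In particular, $\Pi_j(K,\Lambda)=\alpha_s/(2\beta_s)$.
\end{lemma}

\begin{proof}
We have $\lambda_1(K_c|H^\perp,\Lambda|H^\perp)=\min_{I\supset H}g(H,I)$, which gives the first identity.

The planes in $\grass(\Lambda^\star,j-1)$ are the orthogonal complements of the planes $I\in\grass(\Lambda,s+1)$. The projections $K_c^\star|I$ and $\Lambda^\star|I$ are the polars, taken within $I$, of $K_c\cap I$ and $\Lambda\cap I$. A primitive vector of $\Lambda^\star|I$ is a linear form $\varphi$ on $I$ that maps $\Lambda\cap I$ onto $\Z$. If $H$ is its kernel, then its norm is
\begin{equation}\label{eq:dualnorm}
\max\{\varphi(x):x\in K_c\cap I\}=\frac1{g(H,I)} .
\end{equation}
Hence $\lambda_1(K_c^\star|I,\Lambda^\star|I)=1/\max_{H\subset I}g(H,I)$. The factor $2$ arises because the difference body of $K_c^\star$ is $2K_c^\star$.
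\end{proof}

For a Euclidean norm, $g(H,I)$ is a ratio of determinants. This suggests using sublattices of least determinant, as studied by Rankin \cite{Ran} and Stuhler \cite{Stu}. For other norms we normalize the determinant by an inscribed ellipsoid.

Let $M\in\grass(\Lambda,k)$, and let $E(M)$ be the origin-symmetric ellipsoid of maximal volume in $K_c\cap M$. Let $\omega(M)$ be the product of its semi-axes, and put
\[
\Phi(M)=\frac{\det(\Lambda\cap M)}{\omega(M)},\qquad\Phi(\{0\})=1 .
\]
The numbers $\omega(M)$ are bounded above, and only finitely many lattice planes have determinant below a given bound. So $\Phi$ attains its minimum on each $\grass(\Lambda,k)$.

\begin{lemma}\label{lem:john}
Let $H\subset I$ be lattice planes of dimensions $s$ and $s+1$. Then
\[
g(H,I)\le\frac{\Phi(I)}{\Phi(H)}\le\sqrt{\mathrm e\,(s+1)}\;g(H,I).
\]
If $K_c$ is an ellipsoid, the first inequality is an equality.
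\end{lemma}

\begin{proof}
Let $p\in K_c\cap I$ have maximal Euclidean distance $h$ from $H$. Then
\[
g(H,I)=\frac{\det(\Lambda\cap I)}{h\,\det(\Lambda\cap H)},
\]
so we must compare $\omega(I)$ with $h\,\omega(H)$.

The number $\omega(I)$ is the product of the semi-axes of $E(I)\cap H$, multiplied by the maximal distance of a point of $E(I)$ from $H$. Hence $\omega(I)\le h\,\omega(H)$, with equality if $K_c$ is an ellipsoid. For $s=0$ equality always holds.

Let $s\ge1$. The body $K_c\cap I$ contains $\conv(E(H)\cup\{\pm p\})$. By the Cauchy--Schwarz inequality, this set contains the ellipsoid
\[
\left\{\sqrt{\tfrac s{s+1}}\;y+\tfrac{\theta}{\sqrt{s+1}}\;p\ :\ y\in H,\ \theta\in\R,\ \|y\|_{E(H)}^2+\theta^2\le1\right\}.
\]
Therefore
\[
\omega(I)\ge\left(\frac s{s+1}\right)^{s/2}\frac{h\,\omega(H)}{\sqrt{s+1}}\ge\frac{h\,\omega(H)}{\sqrt{\mathrm e\,(s+1)}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
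Throughout, $s=n-j$.

i) and ii): Let $H_0$ and $I_0$ minimize $\Phi$ on $\grass(\Lambda,s)$ and $\grass(\Lambda,s+1)$, respectively. They need not be nested. Put $\gamma=\Phi(I_0)/\Phi(H_0)$. Let $c=1$ if $K_c$ is an ellipsoid, and $c=\sqrt{\mathrm e\,(s+1)}$ otherwise. By Lemma~\ref{lem:john}, all $I\supset H_0$ and all $H\subset I_0$ satisfy
\[
c\,g(H_0,I)\ge\frac{\Phi(I)}{\Phi(H_0)}\ge\gamma\ge\frac{\Phi(I_0)}{\Phi(H)}\ge g(H,I_0).
\]
Thus $c\,\alpha_s\ge\gamma\ge\beta_s$. By Lemma~\ref{lem:minimax}, this proves i), and it proves ii) with $n-j+1$ in place of the minimum. The bound with $j$ follows from the identity $\Pi_j(K,\Lambda)=\Pi_{n-j+1}(K_c^\star,\Lambda^\star)$.

iii): Let $\gamma=\max_{k\ge j}\rho_k(K,\Lambda)=\max\{\alpha_0,\dots,\alpha_s\}$. We can successively choose lattice planes $\{0\}=M_0\subset M_1\subset\dots\subset M_{s+1}$ with $\dim M_i=i$ and $g(M_i,M_{i+1})\le\gamma$. Let $\varphi\ne0$ be a linear form on $I=M_{s+1}$ that is integral on $\Lambda\cap I$. There is an index $i$ such that $\varphi$ vanishes on $M_i$ but not on $M_{i+1}$. Then the maximum of $\varphi$ on $K_c\cap I$ is at least $1/g(M_i,M_{i+1})\ge1/\gamma$. In view of \eqref{eq:dualnorm}, we get $\beta_s\le\gamma$.

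iv): Reading indices modulo $n$, we put $f_i(x)=x_i+\frac12x_{i-1}$ and
\[
Q=\Bigl\{x\in\R^n:\ \sum_{i=1}^n|x_i|\le2,\quad|f_i(x)|\le1\text{ for }1\le i\le n\Bigr\}.
\]
Let $P=\frac12Q$, so that $P_c=Q$. Let $1\le s\le n-2$ and $\tau=\frac2{2n-3}\le\frac23$. We show that
\begin{equation}\label{eq:goal}
\alpha_s\le\frac1{1+\tau/2}=\frac{2n-3}{2n-2}\qquad\text{and}\qquad\beta_s\ge1 ,
\end{equation}
which gives the claim by Lemma~\ref{lem:minimax}.

We use the following observation. If a subspace $L$ is not spanned by unit vectors $e_i$, then there are $v\in L$ and an index $k$ with
\begin{equation}\label{eq:pivot}
e_k\notin L,\qquad v_k=1,\qquad|v_i|\le1\text{ for all }i .
\end{equation}
Indeed, $L$ contains a non-zero vector whose $i$th coordinate vanishes whenever $e_i\in L$, and we divide it by a coordinate of largest modulus.

For the first inequality in \eqref{eq:goal}, let $H\in\grass(\Z^n,s)$. It suffices to find $k$ with $e_k\notin H$ and $v\in H$ such that
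\[
x=(1+\tau/2)\,e_k-\tau v\in Q .
\]
If $H$ is a coordinate subspace, then since $0<s<n$ there is $k$ with $e_k\notin H$ and $e_{k-1}\in H$. We take $v=e_{k-1}$. Then $\sum_i|x_i|=1+3\tau/2\le2$. As $n\ge3$, the only non-zero values of the forms $f_i$ at $x$ are
\[
f_{k-1}(x)=-\tau,\qquad f_k(x)=1,\qquad f_{k+1}(x)=\tfrac12+\tfrac\tau4 .
\]
So $x\in Q$. If $H$ is not a coordinate subspace, we take $v$ and $k$ from \eqref{eq:pivot}. Then $x_k=1-\tau/2$ and $|x_i|\le\tau$ for $i\ne k$. Hence $\sum_i|x_i|\le1+(n-\frac32)\tau=2$, and
\[
|f_k(x)|\le1,\qquad|f_{k+1}(x)|\le\tfrac12+\tfrac{3\tau}4\le1,\qquad|f_i(x)|\le\tfrac{3\tau}2\le1
\]
for all other $i$. Again $x\in Q$.

For the second inequality, let $I\in\grass(\Z^n,s+1)$. By \eqref{eq:dualnorm}, it suffices to find a coordinate $x_k$ that does not vanish identically on $I$ and satisfies $|x_k|\le1$ on $Q\cap I$. If $I$ is a coordinate subspace, then since $0<s+1<n$ there is $k$ with $e_k\in I$ and $e_{k-1}\notin I$. On $I$ we then have $x_k=f_k(x)$, as required. Otherwise, apply \eqref{eq:pivot} to $L=I^\perp$. As $e_k\notin I^\perp$, the coordinate $x_k$ is not identically zero on $I$. For $x\in Q\cap I$, the equation $\ip vx=0$ gives
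\[
|x_k|\le\sum_{i\ne k}|x_i|\le2-|x_k| ,
\]
so $|x_k|\le1$.
\end{proof}

\section{Lower bounds and the regular simplex lattice}\label{sec:last}

The following argument counts lattice points chord by chord. It is in the spirit of the Blaschke shakings used by Freyer \& Lucas \cite{FL}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\rho_n=\lambda_1(K_c,\Lambda)$, there are $v\in\Lambda\setminus\{0\}$ and $a\in K$ with $a+v/\rho_n\in K$. For $n=1$ this gives $\#(K\cap\Lambda)\ge\lfloor1/\rho_1\rfloor$, as claimed. Let $n\ge2$.

For each positive integer $k$ with $k\rho_n<1$, put $K_k=(1-k\rho_n)K+k\rho_na$. By convexity, $K$ contains both $K_k$ and $K_k+kv$. So a line $x+\R v$ with $x\in\Lambda$ that meets $K_k$ contains at least $k$ points of $K\cap\Lambda$. It follows that
\[
\#(K\cap\Lambda)\ge\sum_k\#\bigl(K_k|v^\perp\cap\Lambda|v^\perp\bigr).
\]
Packing minima do not increase under projections along lattice planes \cite[Lem.~3.2]{HSX}. Hence $\rho_i(K_k|v^\perp,\Lambda|v^\perp)\le\rho_i/(1-k\rho_n)$ for $i<n$. By induction, the $k$th summand is at least
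\[
\#\{x\in\Z_{>0}^{n-1}:\rho_1x_1+\dots+\rho_{n-1}x_{n-1}\le1-k\rho_n\}.
\]
Summing over $k=x_n$ proves the inequality.

Now let $\rho_1\ge\dots\ge\rho_n>0$ be given, and put
\[
S=\conv\{0,e_1/\rho_1,\dots,e_n/\rho_n\}+\varepsilon(1,\dots,1).
\]
The vector $e_i$ has norm $\rho_i$ with respect to $S_c$, and norm $1/\rho_i$ with respect to $S_c^\star$. Therefore $\lambda_{n-i+1}(S_c,\Z^n)\le\rho_i$ and $\lambda_i(S_c^\star,\Z^n)\le1/\rho_i$. By \eqref{eq:sandwich}, we get $\rho_i(S,\Z^n)=\rho_i$. For small $\varepsilon>0$, the lattice points of $S$ are exactly the points counted in the theorem.
\end{proof}

The cubes $x-[0,1]^n$ attached to the points counted in Theorem~\ref{thm:lower} cover the simplex $\{y\in\R_{\ge0}^n:\sum_i\rho_iy_i\le1-\sum_i\rho_i\}$. So, if $\sum_i\rho_i<1$, then
\[
\#(K\cap\Lambda)\ge\Bigl(1-\sum_{i=1}^n\rho_i\Bigr)^n\,\frac1{n!}\prod_{i=1}^n\frac1{\rho_i}.
\]
Applied to large dilates of $K$, this recovers the lower volume bound in \cite[Thm.~1.2]{HSX}.

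We end with the lattice $\Lambda_n$ spanned by the edges of a regular simplex of edge length one. A formula for all $\rho_j(B_n,\Lambda_n)$ is conjectured in \cite[Sect.~5]{HSX}. It predicts $\rho_{n-1}(B_n,\Lambda_n)=\sqrt3/4$, and this value is verified there for $n\le7$.

\begin{proposition}
For odd $n\ge9$,
\[
\rho_{n-1}(B_n,\Lambda_n)\ge\frac12\sqrt{\frac{n-1}{n+1}}>\frac{\sqrt3}4 .
\]
\end{proposition}

\begin{proof}
Write $n+1=2m$, and realize $\sqrt2\,\Lambda_n$ as the lattice of all $(y,y')\in\Z^m\times\Z^m$ with coordinate sum zero. Let $\mathbf 1\in\Z^m$ be the all-ones vector. We project along the lattice vector $(\mathbf 1,-\mathbf 1)$. If $y$ has coordinate sum $k$, then the image of $(y,y')$ is $(y-\frac km\mathbf 1,\,y'+\frac km\mathbf 1)$.

If $m$ divides $k$, this image is an integer vector with coordinate sum zero. So it is zero or has squared length at least $2$. Otherwise neither $y$ nor $y'$ is a multiple of $\mathbf 1$. Then
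\[
\Bigl|y-\frac km\mathbf 1\Bigr|^2=\frac1m\sum_{i<l}(y_i-y_l)^2\ge\frac{m-1}m ,
\]
and the same holds for the second component. Thus every non-zero vector in the projection of $\Lambda_n$ has squared length at least $\frac{m-1}m=\frac{n-1}{n+1}$. The claim follows since $(B_n)_c=2B_n$.
\end{proof}

\end{document}
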